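\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem*{MainCorollary}{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{A short proof of the classification of normal tripod varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group-based model, lattice polytope, normality, zero-sum triples}

\begin{abstract}
Dinu and Vodi\v{c}ka showed that the phylogenetic variety of a trivalent tree and a non-trivial finite abelian group is projectively normal exactly when the group has order $2$, $3$, $4$, $5$ or $7$. We give a simpler proof. All other groups are excluded by two explicit lattice points, one for composite orders and one for prime orders, and both are checked by hand in a few lines. The groups of order at most $5$ are treated together, also by hand. For the single group $\ZZ_7$ we quote a computation published by Donten-Bury and Micha{\l}ek in 2012.
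\end{abstract}

\maketitle

\section{Introduction}

A group-based model of evolution is specified by a tree $\mathcal T$ and a finite abelian group $G$. It defines a projective toric variety $X_{G,\mathcal T}$, which is described by a lattice polytope $P_{G,\mathcal T}$; see \cite{ss, mateusz}. The variety is projectively normal if and only if the polytope is normal in the lattice generated by its vertices. For trivalent trees this depends only on the \textit{tripod}, the star with three leaves, whose polytope is denoted by $P_{G,3}$. There the question is elementary. Suppose that three multisets in $G$ have total sum zero and admit a fractional partition into zero-sum triples. Must they admit an actual partition?

Buczy\'nska and Wi\'sniewski \cite{bw} proved normality for $\ZZ_2$, and Micha{\l}ek \cite{mateusz} verified it by computer for the groups of order at most $4$. The computations of Donten-Bury and Micha{\l}ek \cite{DM} added $\ZZ_5$ and $\ZZ_7$, and showed that normality fails in orders $6$ and $8$. Proofs valid for all trees are known for $\ZZ_2\times\ZZ_2$ \cite{martinko} and $\ZZ_3$ \cite{RM}.

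Dinu and Vodi\v{c}ka excluded all even orders from $6$ on in \cite{RM}, and completed the classification in \cite{DV} by excluding all odd orders from $9$ on. Their method labels the edges of a cubic graph by group elements. It uses a counting argument for orders above $43$, a computer-checked labelling for cyclic groups of order above $21$, eight individual labellings, a second graph for $\ZZ_{11}$, and machine tests of normality for the two groups of order $9$.

Here we divide the groups into those of composite and of prime order, instead of even and odd order. One lattice point then suffices for each class. The first extends the example of \cite{RM} from a subgroup of order $2$ to a subgroup of any prime order. The second has the same kind of parity obstruction as the examples in \cite{DV}, but it is made of integers so small that reduction modulo any $n\ge10$ cannot create a partition.

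The article is organized as follows. Section~\ref{prel} fixes the notation and recalls, with proofs, the description of the lattice and the reduction to the tripod. Section~\ref{non-normal} contains the whole proof of non-normality. In Section~\ref{normal} we deduce normality for $|G|\le5$ from a classical theorem of M.~Hall; a reader who accepts the computations of \cite{DM} for these groups may skip that argument. We have no proof by hand for $\ZZ_7$, and for this one polytope we rely on \cite{DM}. No result of \cite{DV} or \cite{RM} is assumed. Section~\ref{class} puts the pieces together:

\begin{MainTheorem}
The non-trivial finite abelian groups $G$ for which $P_{G,3}$ is normal are precisely $\ZZ_2$, $\ZZ_3$, $\ZZ_2\times\ZZ_2$, $\ZZ_4$, $\ZZ_5$ and $\ZZ_7$.
\end{MainTheorem}

\begin{MainCorollary}
For each trivalent tree $\mathcal T$, the same six groups are precisely the non-trivial ones for which $P_{G,\mathcal T}$ is normal, or equivalently, for which $X_{G,\mathcal T}$ is projectively normal.
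\end{MainCorollary}

\section{Preliminaries}\label{prel}

Throughout, $G$ is an abelian group of finite order $n\ge2$.

\subsection{The polytope of a group-based model}

Orient the edges of $\mathcal T$. A \textit{flow} assigns an element of $G$ to each edge so that the incoming and outgoing sums agree at each inner node. Let $(e_g)_{g\in G}$ be the standard basis of $\RR^G$. A flow $f$ is recorded by the vector with one block $e_{f(\varepsilon)}\in\RR^G$ for each edge $\varepsilon$, and $P_{G,\mathcal T}$ is the convex hull of these vectors \cite{ss, mateusz}. Reversing an edge only permutes coordinates.

Let $P$ be such a polytope and $L$ the lattice generated by its vertices. As $P$ is a $0/1$ polytope, its only lattice points are its vertices. We call a point \textit{decomposable} if it is a sum of vertices. A \textit{hole} of degree $k$ is a point of $kP\cap L$ that is not decomposable, and $P$ is \textit{normal} if it has no holes. This is equivalent to projective normality of the toric variety \cite[Chapter 13]{sturmfels}.

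\subsection{Vertices and lattice of $P_{G,3}$}

Orient the tripod towards its centre. The vertices of $P_{G,3}$ are then
\[
v(a,b)=(e_a,e_b,e_{-a-b}),\qquad a,b\in G.
\]
A point $x=(x^1,x^2,x^3)\in(\RR^G)^3$ has \textit{degree} $k$ if each of its blocks has coordinate sum $k$. For multisets $A,B,C$ in $G$, each of size $k$, we write $x(A,B,C)$ for the point whose blocks list their multiplicities. It is decomposable exactly when $A,B,C$ can be partitioned into $k$ zero-sum triples, each with one entry from each multiset.

For $x$ of degree $k$, put
\begin{equation}\label{delta}
\delta(x)=x-\sum_g x^1_g\,v(g,0)-\sum_g x^2_g\,v(0,g)+k\,v(0,0).
\end{equation}
The first two blocks of $\delta(x)$ vanish, so we identify it with its third block. The map $\delta$ is linear, and
\begin{equation}\label{deltav}
\delta(v(a,b))=e_0+e_{-a-b}-e_{-a}-e_{-b}.
\end{equation}
The following description of $L$ is well known.

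\begin{Lemma}\label{lattice}
An integer point $x$ of degree $k$ lies in $L$ if and only if $\sum_{j,g}x^j_g\cdot g=0$ in $G$.
\end{Lemma}

\begin{proof}
The condition holds for the vertices, and hence on $L$. Conversely, suppose that it holds for $x$, and let $y=\delta(x)$. Then $x-y\in L$, so $\sum y_g=0$ and $\sum y_g\cdot g=0$. The vectors \eqref{deltav} lie in $L$, which means that $g\mapsto e_g-e_0$ is additive modulo $L$. Therefore $y=\sum y_g(e_g-e_0)\in L$.
\end{proof}

\subsection{Reduction to the tripod}

By a \textit{trivalent tree} we mean a tree of maximum degree $3$. (The polytope of a path is a simplex.) The two halves of the next lemma go back to \cite[Lemma 5.1]{mateusz} and \cite{RM}.

\begin{Lemma}\label{trees}
For a trivalent tree $\mathcal T$, the polytope $P_{G,\mathcal T}$ is normal if and only if $P_{G,3}$ is normal.
\end{Lemma}

\begin{proof}
A node of degree $2$ only duplicates a block of coordinates, so we may assume that there are none. Suppose that $P_{G,3}$ is normal, and let $x$ be a lattice point of $kP_{G,\mathcal T}$. At each node, the restriction of $x$ to the three adjacent edges is a sum of $k$ tripod flows. The lists of flows at two adjacent nodes give the same multiset of values on the common edge. Moving outwards from one node, we can therefore reorder the lists so that their $i$-th members agree on common edges. This yields $k$ flows on $\mathcal T$ with sum $x$.

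Conversely, fix a node and three edge-disjoint paths from it to leaves. Extend each tripod flow along these paths, and by $0$ elsewhere. This induces a linear map, which sends a hole of $P_{G,3}$ of degree $k$ to a lattice point of $kP_{G,\mathcal T}$. A decomposition of that point would restrict to a decomposition of the hole.
\end{proof}

\section{Non-normal tripods}\label{non-normal}

For composite orders we join two pieces that cannot interact. Each has a fractional partition, and their sums are non-zero and opposite.

\begin{Theorem}\label{composite}
If $n$ is composite and $n\ne4$, then $P_{G,3}$ is not normal.
\end{Theorem}

\begin{proof}
Let $p$ be the least prime dividing $n$, and let $H=\langle h\rangle$ be a subgroup of order $p$. Since $|G/H|\ge3$, there are $a,b,c\notin H$ with $a+b+c=0$. Take the multisets $C_0=\{h,0,\dots,0\}$ and $C_1=\{c-h,c,\dots,c\}$, both of size $p$, and let
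\[
x=x\bigl(H\cup(a+H),\ H\cup(b+H),\ C_0\cup C_1\bigr).
\]
Since $2\sum_{g\in H}g=0$, the listed elements add up to $0$, so $x\in L$. Also $x\in 2pP_{G,3}$, because
\[
p\,x=\sum_{g\in H}\Bigl(\sum_{z\in C_0}v(g,-g-z)+\sum_{z\in C_1}v(a+g,-a-g-z)\Bigr).
\]
No sum of one or two of $a,b,c$ lies in $H$. Hence a zero-sum triple taken from the three multisets has all of its entries in $H$ or none. A decomposition of $x$ would thus partition $H,H,C_0$ into zero-sum triples. But their total sum is $h\ne0$.
\end{proof}

For prime orders, one point of degree $6$ is enough.

\begin{Theorem}\label{cyclic}
If $n\ge10$, then $P_{\ZZ_n,3}$ is not normal.
\end{Theorem}

\begin{proof}
Consider the multisets of integers
\[
A=B=\{0,1,2,3,4,6\},\qquad S=\{1,2,6,6,8,9\},
\]
and let $x=x(A,B,-S)$, read modulo $n$. The total sum is $16+16-32=0$, so $x\in L$. The rows of the table
\[
\begin{array}{c|cccccc|cccccc}
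a  &0&1&2&3&4&6&0&1&2&3&4&6\\
b  &1&0&4&6&2&3&2&1&6&3&4&0\\ \hline
a+b&1&1&6&9&6&9&2&2&8&6&8&6
\end{array}
\]
consist of two copies of $A$, $B$ and $S$ respectively. So $2x$ is a sum of twelve vertices, and $x\in6P_{\ZZ_n,3}$.

Suppose that $x$ decomposes into triples $(a_i,b_i,-s_i)$. The six integers $a_i+b_i-s_i$ are multiples of $n$ and are at least $-9$, so they are non-negative. They add up to $0$, and hence $a_i+b_i=s_i$ holds in $\ZZ$ for all $i$. The element $1\in S$ must arise as $0+1$ or $1+0$; by symmetry, say that it uses $0\in A$ and $1\in B$. Then $1\in A$ has to produce one of the sums $2,6,8,9$, so its partner is $1$, $5$, $7$ or $8$. The first is already used and the others are not in $B$, a contradiction.
\end{proof}

\section{Normal tripods}\label{normal}

For a point $x(A,B,C)$, we denote by $\alpha,\beta,\gamma$ the numbers of distinct elements of $A,B,C$. We need the following result of M.~Hall.

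\begin{Theorem}[\cite{hall}]\label{hall}
If $c_1,\dots,c_n\in G$ have sum $0$, then there are two enumerations $a_1,\dots,a_n$ and $b_1,\dots,b_n$ of $G$ such that $a_i+b_i+c_i=0$ for all $i$.
\end{Theorem}

The next two lemmas show that the multisets $A$ and $B$ of a hole can be neither very spread out nor very concentrated.

\begin{Lemma}\label{spread}
A point $x=x(A,B,C)\in L$ of degree $k$ with $\alpha+\beta\ge k+n-1$ is decomposable.
\end{Lemma}

\begin{proof}
If $A=B=G$, this is Theorem~\ref{hall}, as $2\sum_{g\in G}g=0$.

If $k<n$, the hypothesis forces $A=G\setminus\{a\}$ and $B=G\setminus\{b\}$ for some $a,b$. By the first case $x+v(a,b)$ has a decomposition, and one of its triples has third entry $-a-b$. Adding the same $(g,-g,0)$ to all triples gives another decomposition. For a suitable $g$ it contains $(a,b,-a-b)$, and we delete this triple.

In the remaining case we may assume that $\alpha=n$, and then $B$ has a repeated element $b$. Take any $c\in C$ and remove the triple $(-b-c,b,c)$. This lowers $k$ by one and $\alpha+\beta$ by at most one, so induction on $k$ applies.
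\end{proof}

\begin{Lemma}\label{concentrated}
Let $x=\sum\lambda_{ab}\,v(a,b)$ be a hole of degree $k$, with all $\lambda_{ab}\ge0$. Then
\[
x^1_a+x^2_b<k-1+\lambda_{ab}\qquad\text{for all }a,b\in G.
\]
\end{Lemma}

\begin{proof}
Note first that a non-negative point $z\in L$ with $\delta(z)=0$ is decomposable. Indeed, \eqref{delta} writes $z$ as an integer combination of vertices in which only the coefficient of $v(0,0)$ could be negative, and that coefficient must equal $z^3_0$.

Suppose that the inequality fails. After translating the multisets, we may assume that it fails at $(0,0)$. Let $I$ be the set of pairs $(a,b)$ with $a\ne0$, $b\ne0$ and $\lambda_{ab}>0$. Then
\[
w:=\sum_I\lambda_{ab}=k-x^1_0-x^2_0+\lambda_{00}\le1.
\]
By \eqref{deltav} we have $\delta(x)=U-V$, where
\[
U=\sum_I\lambda_{ab}(e_0+e_{-a-b}),\qquad V=\sum_I\lambda_{ab}(e_{-a}+e_{-b}).
\]
The vector $\delta(x)\in L$ is non-zero and has coordinate sum $0$. By Lemma~\ref{lattice} it is not of the form $e_g-e_h$, so its $\ell_1$-norm is at least $4$. As $U$ and $V$ both have norm $2w\le2$, it follows that $w=1$ and that $U,V$ have disjoint supports. In particular they are integer vectors.

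Thus $a+b$ takes a single value $s$ on $I$, and $V=e_{-g}+e_{-h}$, where $g+h=s$ by Lemma~\ref{lattice}. Some pair in $I$ has $g$ as an entry, so it is $(g,h)$ or $(h,g)$. Its vertex $v$ satisfies $x-v\ge0$ and $\delta(x-v)=0$. Hence $x$ is decomposable, a contradiction.
\end{proof}

\begin{Theorem}\label{small}
If $n\le5$, then $P_{G,3}$ is normal.
\end{Theorem}

\begin{proof}
Let $x=x(A,B,C)$ be a hole of least degree $k$, with $\alpha\ge\beta\ge\gamma$. By Carath\'eodory's theorem, $x=\sum\lambda_{ab}\,v(a,b)$ with $\lambda_{ab}\ge0$, where the $N$ vertices with positive coefficient are linearly independent. They are supported on $\alpha+\beta+\gamma$ coordinates and have equal block sums, so $N\le\alpha+\beta+\gamma-2$. Each $\lambda_{ab}$ is less than $1$, since otherwise $x-v(a,b)$ would be a smaller hole. For $a\in A$, row $a$ of the matrix $\lambda$ therefore has at least $x^1_a+1$ positive entries. Hence $N\ge k+\alpha$, and
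\begin{equation}\label{bound}
k\le\beta+\gamma-2.
\end{equation}

By Lemma~\ref{concentrated} and symmetry, two multiplicities from different multisets add up to at most $k-1$. In particular $k\ge3$. If $k=3$, then $A,B,C$ are sets and the lemma gives $N=9$, whereas $N\le7$. So $k\ge4$. If $\beta\le3$, then $k=4$ by \eqref{bound}, and both $B$ and $C$ have a repeated element, which is impossible. So $\beta\ge4$.

Put $d=k+n-1-\alpha-\beta$. Lemma~\ref{spread} and \eqref{bound} give
\[
1\le d\le n-3-(\alpha-\gamma)\le2.
\]
Let $A'$ and $B'$ arise from $A$ and $B$ by deleting one copy of each element. Then $|B'|\ge|A'|=k-\alpha\ge d$. It suffices to remove $d$ zero-sum triples from $A',B',C$. This leaves $\alpha$ and $\beta$ unchanged, so Lemma~\ref{spread} decomposes the rest of $x$, which is a contradiction.

Suppose first that $A'$ consists of copies of one element $a$, and $B'$ of copies of one element $b$. Then $x^1_a+x^2_b=k+d+3-n\ge k+d-2$. Lemma~\ref{concentrated} forces $d=1$ and $\lambda_{ab}>0$, and we remove $(a,b,-a-b)$.

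From now on, $A'$ or $B'$ has two distinct elements. Then $\gamma\ge|B'|+2\ge4$ by \eqref{bound}, so $C$ misses at most one element of $G$. Since $A'+B'$ has at least two distinct elements, one triple can be removed. This settles $d=1$.

If $d=2$, then $n=5$, $\alpha=\beta=\gamma$ and $k=2\alpha-2$. By symmetry we may take $\{a,a'\}\subseteq A'$ and $\{b,b'\}\subseteq B'$ with $b\ne b'$. As $2b\ne2b'$, one of the two pairings of $a,a'$ with $b,b'$ has distinct sums. This pairing can be removed if $\gamma=5$, and also if $\lambda_{ab},\lambda_{ab'},\lambda_{a'b},\lambda_{a'b'}$ are all positive. So let $\gamma=4$ and $k=6$, and suppose that one of these entries vanishes, say $\lambda_{ab'}=0$. Row $a$ then has at most three positive entries, so $x^1_a\le2$ and $a\ne a'$. Rows $a,a'$ have total weight $4$, as do columns $b,b'$, so the four entries add up to at least $4+4-6=2$. Hence $\lambda_{ab}+\lambda_{a'b'}>1$. It follows that $C$ contains $-a-b$ and $-a'-b'$, with multiplicity at least $2$ if they coincide. We remove these two triples.
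\end{proof}

The last group is covered by a published Normaliz computation of Donten-Bury and Micha{\l}ek, which we quote and have not repeated.

\begin{Theorem}[{\cite[Sections 1 and 4.1]{DM}}]\label{seven}
The polytope $P_{\ZZ_7,3}$ is normal in the lattice generated by its vertices.
\end{Theorem}

\section{Classification}\label{class}

\begin{Theorem}\label{main}
The non-trivial finite abelian groups $G$ for which $P_{G,3}$ is normal are precisely $\ZZ_2$, $\ZZ_3$, $\ZZ_2\times\ZZ_2$, $\ZZ_4$, $\ZZ_5$ and $\ZZ_7$.
\end{Theorem}

\begin{proof}
These are the groups of order $2$, $3$, $4$, $5$ and $7$, and their polytopes are normal by Theorems~\ref{small} and~\ref{seven}. Any other group either has composite order different from $4$, and Theorem~\ref{composite} applies, or is cyclic of prime order at least $11$, and Theorem~\ref{cyclic} applies.
\end{proof}

Lemma~\ref{trees} now gives the statement for trees.

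\begin{Corollary}
For each trivalent tree $\mathcal T$, the same six groups are precisely the non-trivial ones for which $P_{G,\mathcal T}$ is normal, or equivalently, for which $X_{G,\mathcal T}$ is projectively normal.
\end{Corollary}

\begin{Remark}
Theorem~\ref{seven} is the only step that rests on a computer; the proof in \cite{DV} also uses a computation at this point. Inequality \eqref{bound} holds for every $G$, so a smallest hole for $\ZZ_7$ would have degree at most $12$. However, Lemmas~\ref{spread} and~\ref{concentrated} leave many more cases for $n=7$ than for $n=5$, and we do not know a short way through them.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{bw} W.~Buczy\'nska, J.~A.~Wi\'sniewski, \textit{On geometry of binary symmetric models of phylogenetic trees}, J. Eur. Math. Soc. {\bf 9} (2007), 609--635.

\bibitem{RM} R.~Dinu, M.~Vodi\v{c}ka, \textit{Gorenstein property for phylogenetic trivalent trees}, J. Algebra {\bf 575} (2021), 233--255.

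\bibitem{DV} R.~A.~Dinu, M.~Vodi\v{c}ka, \textit{Classification of normal phylogenetic varieties for tripods}, J. Comb. Algebra (2024), doi:10.4171/JCA/102; arXiv:2309.05301.

\bibitem{DM} M.~Donten-Bury, M.~Micha{\l}ek, \textit{Phylogenetic invariants for group-based models}, J. Algebr. Stat. {\bf 3} (2012), 44--63; arXiv:1011.3236.

\bibitem{hall} M.~Hall, Jr., \textit{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. {\bf 3} (1952), 584--587.

\bibitem{mateusz} M.~Micha{\l}ek, \textit{Geometry of phylogenetic group-based models}, J. Algebra {\bf 339} (2011), 339--356.

\bibitem{sturmfels} B.~Sturmfels, \textit{Gr\"obner bases and convex polytopes}, University Lecture Series {\bf 8}, Amer. Math. Soc., 1996.

\bibitem{ss} B.~Sturmfels, S.~Sullivant, \textit{Toric ideals of phylogenetic invariants}, J. Comput. Biol. {\bf 12} (2005), 204--228.

\bibitem{martinko} M.~Vodi\v{c}ka, \textit{Normality of the Kimura 3-parameter model}, SIAM J. Discrete Math. {\bf 35} (2021), 1536--1547.

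\end{thebibliography}
\end{document}
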